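\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tw}{t_{\mathfrak w}}
\newcommand{\ts}{t_{\mathfrak s}}
\newcommand{\hmu}[1]{\widehat\mu^{(#1)}}
\newcommand{\ga}[1]{\gamma_i^{(#1)}}

\begin{document}
\title{A short proof of oracle adaptation for early stopping\\
in statistical inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
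\maketitle

\begin{abstract}
Blanchard, Hoffmann and Rei\ss\ proved an oracle inequality in strong norm
for spectral regularisation methods which are stopped when the residual
reaches the noise level. We give a short, self-contained proof. One Chernoff
bound shows that the expected residual, as a function of time, is close to
the threshold at the stopping time. This controls weak bias and effective
dimension together, and the strong error is then bounded coordinate by
coordinate. The argument needs no oracle proxy, no maximal inequality and no
convexity argument, and some of the original hypotheses can be dropped.
\end{abstract}

\noindent{\it Key words and Phrases:} Linear inverse problems. Early
stopping. Discrepancy principle. Oracle inequality. Effective dimension.\\
{\it AMS subject classification:} 65J20, 62G05.

\section{Introduction and main results}

\subsection{Motivation}

Suppose that a signal $\mu\in\R^D$ is observed through an ill-conditioned
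matrix $\mathsf A$ in Gaussian white noise of level $\delta$, that is,
$Y=\mathsf A\mu+\delta\eps$. A method like Landweber iteration produces a
path of estimators $\hmu t$, $t\ge0$, along which bias is traded for
variance. It is cheap to follow this path until the squared residual
$\norm{Y-\mathsf A\hmu t}^2$ has fallen to about $D\delta^2$ and to stop
there. The difficulty lies in the analysis. The residual carries information
on the weak error $\norm{\mathsf A(\hmu t-\mu)}$, the quantity of interest is
the strong error $\norm{\hmu t-\mu}$, and the stopping time depends on the
same noise as the estimator.

\subsection{Residual-based stopping and its analysis}

For bounded deterministic noise this rule is the discrepancy principle, see
Engl {\it et al.} \cite{EHN}. For white noise and general spectral filters,
the main result of Blanchard, Hoffmann and Rei\ss\ \cite[Theorem 3.5]{BHR}
bounds its strong risk by oracle risks, for each individual signal. Their
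proof goes from the stopping time to a deterministic oracle proxy, then to a
weakly balanced and finally to a strongly balanced oracle. It rests on
fifteen intermediate statements (2.6--2.14, 3.2, 3.3 and 5.1--5.4 there).
These involve maximal inequalities for weighted $\chi^2$-sums, the maximum of
a Brownian motion with drift, extremal points of sets of monotone weights and
a differential inequality for the variances.

The closest later work is by Celisse and Wahl \cite{CW}, who study prediction
errors in kernel regression. They obtain deviation bounds for the effective
dimension and for the bias at the stopping time by looking at the monotone
residual at a deterministic time. We take this idea from them. Strong norm
oracle inequalities for the truncated SVD are proved by Blanchard {\it et
al.} \cite{BHRsvd} and Stankewitz \cite{St}. Hucker and Rei\ss\ \cite{HR}
derive strong norm rates for conjugate gradients, and Jahn \cite{Ja} does so
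for a modified rule. For general filters the survey by Ziebell {\it et al.}
\cite{ZMSH} refers to \cite{BHR}, and we know of no other proof of that
theorem.

\subsection{Mathematical setting}

We keep the notation of \cite{BHR}. In singular value coordinates the data are
\[
Y_i=\lambda_i\mu_i+\delta\eps_i,\qquad i=1,\dots,D,
\]
with $1\ge\lambda_1\ge\dots\ge\lambda_D>0$ and independent standard normal
$\eps_i$. The estimators are $\hmu t_i=\ga t\lambda_i^{-1}Y_i$. Throughout,
each filter $t\mapsto\ga t$ is continuous and nondecreasing, starts at $0$ and
tends to $1$. Put $\norm v_{\mathsf A}^2=\sum_i\lambda_i^2v_i^2$. At a
deterministic time $t$, the strong risk $\E[\norm{\hmu t-\mu}^2]$ equals
$B_t^2+V_t$ and the weak risk $\E[\norm{\hmu t-\mu}_{\mathsf A}^2]$ equals
$B_{t,\lambda}^2+V_{t,\lambda}$, where
\begin{align*}
B_t^2&=\sum_{i=1}^D(1-\ga t)^2\mu_i^2,
&V_t&=\delta^2\sum_{i=1}^D(\ga t)^2\lambda_i^{-2},\\
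B_{t,\lambda}^2&=\sum_{i=1}^D(1-\ga t)^2\lambda_i^2\mu_i^2,
&V_{t,\lambda}&=\delta^2\sum_{i=1}^D(\ga t)^2.
\end{align*}
The method is run at least up to the first time $t_\circ$ with
$V_{t_\circ,\lambda}=C_\circ\sqrt D\delta^2$. Here $C_\circ\ge1$ is any
constant for which this time exists. Given a threshold $\kappa>0$, it is
stopped at
\[
\tau=\inf\{t\ge t_\circ:R_t^2\le\kappa\},\qquad
R_t^2=\sum_{i=1}^D(1-\ga t)^2Y_i^2 .
\]
The benchmarks are the weakly and the strongly balanced oracle,
\[
\tw=\inf\{t\ge t_\circ:B_{t,\lambda}^2\le V_{t,\lambda}\},\qquad
\ts=\inf\{t\ge t_\circ:B_t^2\le V_t\}.
\]
By continuity and monotonicity, these three times are finite and each
defining inequality holds from the respective time onwards. Symbols like
$B_\tau$ denote a deterministic function evaluated at the random time $\tau$.
We abbreviate $\bar t=t\wedge\lambda_D^{-1}$.

\subsection{Overview of main results}

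Let the threshold satisfy, for some $C_\kappa\ge0$,
\begin{equation}\label{EqKappa}
\abs{\kappa-D\delta^2}\le C_\kappa\sqrt D\delta^2 .
\end{equation}
Under regularity conditions on filters and spectrum, Theorem \ref{ThmMain}
states that
\[
\E\big[\norm{\hmu\tau-\mu}^2\big]\le C\inf_{t\ge\tw}\E\big[\norm{\hmu t-\mu}^2\big].
\]
Both assertions of \cite[Theorem 3.5]{BHR} follow by taking $t=\max(\tw,\ts)$.

We compare $\tau$ directly with $t\ge\tw$. Section \ref{SecBounds} shows that
the squared weak bias and the effective dimension at $\tau$ exceed the
effective dimension at $t$ at most by a random factor $W$, all of whose
moments are bounded. As a consequence, every filter coefficient at $\tau$ is
at most a power of $W$ times its value at $t$, up to a constant. In Section
\ref{SecOracle} the Cauchy--Schwarz inequality therefore suffices to handle
the dependence between $\tau$ and the noise. Two elementary computations are
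placed in the Appendix.

Section \ref{SecProxy} is a complement which the main theorem does not use.
It recovers the high probability bound at the oracle proxy,
\cite[Theorem 2.8]{BHR}, from the same deviation inequality.

\section{Bounds at the stopping time}\label{SecBounds}

Dividing $Y$ and $\mu$ by $\delta$, and $\kappa$ by $\delta^2$, changes none
of the times above and divides all squared errors by $\delta^2$. In this
section and in all proofs we therefore set $\delta=1$.

\subsection{Upper bounds in weak norm}

Introduce the effective dimension $N_t=\sum_i\big(1-(1-\ga t)^2\big)$. It is
nondecreasing in $t$ and satisfies
\begin{equation}\label{EqN}
\sqrt D\le V_{t,\lambda}\le N_t\le2\sum_{i=1}^D\ga t,\qquad t\ge t_\circ .
\end{equation}
The deterministic function $m_t=\E[R_t^2]^{1/2}$ is given by
\begin{equation}\label{Eqm}
m_t^2=D+B_{t,\lambda}^2-N_t .
\end{equation}

\begin{proposition}\label{PropZ}
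Put $Z=\abs{m_\tau-\sqrt\kappa}$ if $\tau>t_\circ$ and
$Z=(m_\tau-\sqrt\kappa)_+$ if $\tau=t_\circ$. Then
$P(Z>y)\le2e^{-y^2/2}$ for all $y>0$.
\end{proposition}

\begin{proof}
Both $R_t$ and $m_t$ decrease continuously to zero. In particular
$R_\tau\le\sqrt\kappa$, with equality if $\tau>t_\circ$. The event $\{Z>y\}$
is the union of
\[
E_1=\{m_\tau>\sqrt\kappa+y\}\quad\text{and}\quad
E_2=\{\tau>t_\circ,\ m_\tau<\sqrt\kappa-y\}.
\]
If $E_1$ is not empty, there is a deterministic $s$ with $m_s=\sqrt\kappa+y$.
On $E_1$ we have $s>\tau$ and thus $R_s\le\sqrt\kappa=m_s-y$. If $E_2$ is not
empty, there is a smallest $s\ge0$ with $m_s\le\sqrt\kappa-y$, again
deterministic. On $E_2$ we have $s\le\tau$ and thus
$R_s\ge\sqrt\kappa\ge m_s+y$. In both cases the Chernoff bound of Lemma
\ref{LemChernoff}, with $X=R_s$ and $r=\sqrt\kappa$, bounds the probability by
$e^{-y^2/2}$.
\end{proof}

\begin{corollary}\label{CorW}
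Grant \eqref{EqKappa} and put $W=(\sqrt{1+C_\kappa}+Z)^2\ge1$. Then
\[
\max\big(B_{\tau,\lambda}^2,N_\tau\big)\le WN_t\qquad\text{for all }t\ge\tw .
\]
\end{corollary}

\begin{proof}
Let $\Delta=\abs{\kappa-D}+2\sqrt\kappa Z+Z^2$. By the definition of $Z$, we
always have $m_\tau^2-D\le\Delta$, and $D-m_\tau^2\le\Delta$ if
$\tau>t_\circ$. Now use \eqref{Eqm}. If $\tau\le t$, then
\[
N_\tau\le N_t\quad\text{and}\quad
B_{\tau,\lambda}^2=N_\tau+m_\tau^2-D\le N_t+\Delta .
\]
If $\tau>t$, then
\[
B_{\tau,\lambda}^2\le B_{t,\lambda}^2\le V_{t,\lambda}\le N_t\quad\text{and}\quad
N_\tau=B_{\tau,\lambda}^2+D-m_\tau^2\le N_t+\Delta .
\]
Finally, \eqref{EqKappa} and $1\le\sqrt D\le N_t$ give
$\Delta\le(C_\kappa+2\sqrt{1+C_\kappa}\,Z+Z^2)N_t$, which means
$N_t+\Delta\le WN_t$.
\end{proof}

\subsection{From weak to strong norm}

So far nothing has been assumed about the shape of the filters or of the
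spectrum. We now impose conditions {\bf (R3)} and {\bf (S)} of \cite{BHR}.

\begin{assumption}[{\bf R3}]
For some $\rho,\beta_-,\beta_+>0$, all $t\ge t_\circ$ and all $i$,
\[
\beta_-\min\big((t\lambda_i)^\rho,1\big)\le\ga t\le\min\big(\beta_+(t\lambda_i)^\rho,1\big).
\]
\end{assumption}

\begin{assumption}[{\bf S}]
For some $\nu_-,\nu_+>0$, some integer $2\le L\le D$ and all $L\le k\le D$,
\[
L^{-1/\nu_-}\lambda_{\lceil k/L\rceil}\le\lambda_k\le L^{-1/\nu_+}\lambda_{\lfloor k/L\rfloor}.
\]
\end{assumption}

The Landweber, Tikhonov and Showalter filters satisfy {\bf (R3)} with
$\rho=2$, and polynomially decaying singular values satisfy {\bf (S)}. From
now on, $\lesssim$ and $\thicksim$ denote one-sided and two-sided bounds up to
factors depending only on $\rho,\beta_\pm,L,\nu_\pm,C_\kappa$. Because of
$\lambda_i\ge\lambda_D$, Assumption {\bf (R3)} gives
\begin{equation}\label{EqProfile}
\ga t\thicksim\min(\bar t\lambda_i,1)^\rho,\qquad t\ge t_\circ .
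\end{equation}

\begin{proposition}\label{PropSpec}
Grant {\bf (R3)} and {\bf (S)} with $\rho>\max(\nu_+,1+\nu_+/2)$. Then, for
all $s,t\ge t_\circ$ and all $i$,
\begin{gather}
V_t\thicksim\bar t^{\,2}N_t\thicksim\bar t^{\,2}V_{t,\lambda},\label{EqVar}\\
\ga s\lesssim\max(1,N_s/N_t)^{\rho/\nu_-}\,\ga t.\label{EqGrowth}
\end{gather}
\end{proposition}

The reason is that $N_t$ essentially counts the singular values above $1/t$.
The details are in Appendix \ref{AppSpec}.

\section{Oracle property in strong norm}\label{SecOracle}

\begin{theorem}\label{ThmMain}
Grant {\bf (R3)} and {\bf (S)} with $\rho>\max(\nu_+,1+\nu_+/2)$, and let
$\kappa$ satisfy \eqref{EqKappa}. There is a constant $C$, depending only on
$\rho,\beta_-,\beta_+,L,\nu_-,\nu_+,C_\kappa$, such that for every
$\mu\in\R^D$
\begin{equation}\label{EqMain}
\E\big[\norm{\hmu\tau-\mu}^2\big]\le C\inf_{t\ge\tw}\E\big[\norm{\hmu t-\mu}^2\big]
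\end{equation}
and
\begin{equation}\label{EqBHR}
\E\big[\norm{\hmu\tau-\mu}^2\big]\le
\begin{cases}
C\E\big[\norm{\hmu{\ts}-\mu}^2\big]&\text{if }\tw\le\ts,\\[1mm]
C(\tw\wedge\lambda_D^{-1})^2\E\big[\norm{\hmu{\tw}-\mu}_{\mathsf A}^2\big]&\text{if }\tw\ge\ts.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Fix $t\ge\tw$ and start from
\begin{equation}\label{EqSplit}
\norm{\hmu\tau-\mu}^2\le2B_\tau^2+2\sum_{i=1}^D(\ga\tau)^2\lambda_i^{-2}\eps_i^2 .
\end{equation}
If $\ga t\le\frac12$, then $(1-\ga\tau)^2\le1\le4(1-\ga t)^2$. If
$\ga t>\frac12$, then $1\lesssim\bar t^{\,2}\lambda_i^2$ by \eqref{EqProfile}.
Splitting the sum $B_\tau^2$ accordingly, and then applying Corollary
\ref{CorW} and \eqref{EqVar}, we find
\[
B_\tau^2\lesssim B_t^2+\bar t^{\,2}B_{\tau,\lambda}^2
\le B_t^2+W\bar t^{\,2}N_t\lesssim B_t^2+WV_t .
\]
Corollary \ref{CorW} and \eqref{EqGrowth} also give
$\ga\tau\lesssim W^{\rho/\nu_-}\ga t$. Hence, for every realisation of the
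noise,
\[
\norm{\hmu\tau-\mu}^2\lesssim B_t^2+WV_t
+\sum_{i=1}^D(\ga t)^2\lambda_i^{-2}\,W^{2\rho/\nu_-}\eps_i^2 .
\]
By Proposition \ref{PropZ} and the Cauchy--Schwarz inequality,
\[
\E[W]\lesssim1,\qquad
\E\big[W^{2\rho/\nu_-}\eps_i^2\big]\le\big(3\E[W^{4\rho/\nu_-}]\big)^{1/2}\lesssim1 .
\]
Thus $\E[\norm{\hmu\tau-\mu}^2]\lesssim B_t^2+V_t$, which is \eqref{EqMain}.

For $\tw\le\ts$, the choice $t=\ts$ proves \eqref{EqBHR}. For $\tw\ge\ts$,
choose $t=\tw$. Then $B_t^2\le V_t\lesssim\bar t^{\,2}V_{t,\lambda}$ by
\eqref{EqVar}, and $V_{t,\lambda}$ is at most the weak risk at $t$.
\end{proof}

Inequality \eqref{EqBHR} is Theorem 3.5 of \cite{BHR}. There it is assumed in
addition that $C_\kappa<C_\circ$ and that the filters and the ratios
$(1-\ga{t'})/(1-\ga t)$ are monotone functions of $\lambda_i$. The constants
there may also depend on $C_\circ$. The splitting of the bias comes from the
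proof of \cite[Proposition 3.3]{BHR}, where it compares two deterministic
oracles. Applying it at $\tau$ itself is what makes the monotonicity of the
ratios unnecessary.

\begin{remark}
The requirement $L\le D$, without which {\bf (S)} is void, is tacit in
\cite{BHR}. It cannot be omitted. Take $D=\kappa=4$, $\delta=C_\circ=1$,
$\mu=0$, singular values $(1,1,1,\eta)$ and $\ga t=1-e^{-t^2\lambda_i^2}$. As
$\eta\to0$, both $\tw=\ts=t_\circ$ and $V_{t_\circ}$ stay bounded. On
$\{\abs{\eps_4}>4\}$, however, $R_\tau^2\le4$ forces
$\gamma_4^{(\tau)}\ge\frac12$, so that the risk at $\tau$ is at least of order
$\eta^{-2}$.
\end{remark}

\section{More on the oracle proxy}\label{SecProxy}

The oracle proxy $t^\ast=\inf\{t\ge t_\circ:\E[R_t^2]\le\kappa\}$ has played
no role above. The comparison with $t^\ast$ in \cite[Theorem 2.8]{BHR} is of
interest in its own right, since it holds for any $\kappa>0$ and with high
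probability. In place of {\bf (R3)} and {\bf (S)}, it assumes the following
for all $t\ge t'\ge t_\circ$, with constants $\pi,C_{V,\lambda}\ge1$ and
$c_\lambda>0$:
\begin{itemize}
\item[{\bf A1}] $(1-\ga{t'})/(1-\ga t)$ is nonincreasing in $i$;
\item[{\bf A2}] $\ga t$ is nonincreasing in $i$;
\item[{\bf A3}] $V_t\le C_{V,\lambda}(V_{t,\lambda}/V_{t',\lambda})^\pi V_{t'}$;
\item[{\bf A4}] $\sum_{i\le k}\lambda_i^{-2}\ge c_\lambda^2k\lambda_k^{-2}$ for $k=1,\dots,D$.
\end{itemize}
We recover this result with slightly smaller numerical constants in $K$. The
outline is that of \cite{BHR}, but Proposition \ref{PropZ} replaces the four
statements 2.11--2.14 used there.

\begin{theorem}\label{ThmProxy}
Grant {\bf A1}--{\bf A4}. Let $M=\min(V_{t^\ast,\lambda},B_{t^\ast,\lambda}^2)$
if $t^\ast>t_\circ$ and $M=V_{t_\circ,\lambda}$ otherwise. For $x\ge1$ put
\[
\Delta_x=\big((2\sqrt D+1)\delta^2+2\delta B_{t^\ast,\lambda}\big)x,\qquad
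K=4C_{V,\lambda}\big(1+\sqrt{\Delta_x/M}\big)^{2\pi}.
\]
Then, with probability at least $1-(2+64c_\lambda^{-2})e^{-c_\lambda^2x/64}$,
\[
\norm{\hmu\tau-\mu}^2\le K\E\big[\norm{\hmu{t^\ast}-\mu}^2\big]
+2\delta^2x\lambda_{\lfloor x\rfloor\wedge D}^{-2}.
\]
\end{theorem}

\begin{proof}
We may assume $M>0$, as otherwise $K=\infty$. Since
$m_{t^\ast}\le\sqrt\kappa$, with equality if $t^\ast>t_\circ$, monotonicity
yields $\abs{m_\tau-m_{t^\ast}}\le Z$ both for $\tau<t^\ast$ and for
$\tau>t^\ast$. Moreover, $m_{t^\ast}\le\sqrt D+B_{t^\ast,\lambda}$. On the
event $\{Z\le\sqrt x\}$, of probability at least $1-2e^{-x/2}$, we obtain from
\eqref{Eqm}
\[
\abs{B_{\tau,\lambda}^2-B_{t^\ast,\lambda}^2}+\abs{N_\tau-N_{t^\ast}}
=\abs{m_\tau^2-m_{t^\ast}^2}\le2m_{t^\ast}Z+Z^2\le\Delta_x .
\]
Suppose $\tau<t^\ast$, and let $p_i$ and $q_i$ be the summands of $B_\tau^2$
and $B_{t^\ast}^2$. By {\bf A1} and {\bf A2},
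\[
B_{\tau,\lambda}^2B_{t^\ast}^2-B_\tau^2B_{t^\ast,\lambda}^2
=\sum_{i<j}(\lambda_i^2-\lambda_j^2)(p_iq_j-p_jq_i)\ge0 .
\]
Hence $B_\tau^2\le(1+\Delta_x/M)B_{t^\ast}^2$, while $V_\tau\le V_{t^\ast}$.
Suppose now $\tau\ge t^\ast$, so that $B_\tau\le B_{t^\ast}$. From
$(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$ we get
$\norm{\gamma^{(\tau)}-\gamma^{(t^\ast)}}^2\le N_\tau-N_{t^\ast}$. Thus
$V_{\tau,\lambda}^{1/2}\le V_{t^\ast,\lambda}^{1/2}+\Delta_x^{1/2}$, and
{\bf A3} gives $4V_\tau\le KV_{t^\ast}$. In either case,
\begin{equation}\label{EqProxy}
4(B_\tau^2+V_\tau)\le K(B_{t^\ast}^2+V_{t^\ast}).
\end{equation}

For the noise term, let $n=\lfloor x\rfloor\wedge D$ and
\[
X_k^2=\sum_{i\le k}(\lambda_k/\lambda_i)^2\eps_i^2,\qquad
r_k^2=2\E[X_k^2]+x(\lambda_k/\lambda_n)^2 .
\]
Then $r_k-\E[X_k^2]^{1/2}\ge r_k/4$. Condition {\bf A4}, which entails
$c_\lambda\le1$, gives $r_k^2\ge c_\lambda^2\max(k,x)$. By Lemma
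\ref{LemChernoff},
\[
\sum_{k=1}^DP(X_k\ge r_k)\le\sum_{k\ge1}e^{-c_\lambda^2(k+x)/64}
\le64c_\lambda^{-2}e^{-c_\lambda^2x/64}.
\]
Outside these events,
$\sum_{i\le k}\lambda_i^{-2}(\eps_i^2-2)\le x\lambda_n^{-2}$ for all $k$.
Summation by parts with the nonincreasing weights $(\ga\tau)^2\in[0,1]$ then
bounds the sum in \eqref{EqSplit} by $2V_\tau+x\lambda_n^{-2}$. We conclude by
\eqref{EqProxy}.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{PropSpec}}\label{AppSpec}

Assumption {\bf (S)} with $k=(Li)\wedge D$ gives
$\lambda_{(Li)\wedge D}\ge L^{-1/\nu_-}\lambda_i$ for all $i\le D$, and
$\lambda_{Li}\le L^{-1/\nu_+}\lambda_i$ if $Li\le D$. By iteration and
monotonicity, $L^\ell\le j/i<L^{\ell+1}$ with an integer $\ell\ge0$ implies
$L^{-(\ell+1)/\nu_-}\le\lambda_j/\lambda_i\le L^{-\ell/\nu_+}$. Therefore
\begin{equation}\label{EqPotter}
(i/j)^{1/\nu_-}\lesssim\lambda_j/\lambda_i\lesssim(i/j)^{1/\nu_+},
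\qquad1\le i\le j\le D .
\end{equation}
Both $p=\rho$ and $p=2\rho-2$ exceed $\nu_+$. For these exponents and all
$k\le D$,
\begin{equation}\label{EqTail}
\sum_{i>k}(\lambda_i/\lambda_k)^p\lesssim\int_k^\infty(k/u)^{p/\nu_+}\,du\lesssim k .
\end{equation}
(These are the familiar Potter and Karamata bounds of regular variation,
{\it cf.} Bingham {\it et al.} \cite{BGT} and \cite[Lemma 5.1]{BHR}.)

For $t\ge t_\circ$ let $k=k_t$ be the largest index with $t\lambda_k\ge1$, and
$k=1$ if there is none. We claim that $\bar t\lambda_k\thicksim1$. If
$t\lambda_D\ge1$, then $k=D$ and $\bar t\lambda_k=1$. In the two remaining
cases $\bar t=t$. If $t\lambda_D<1\le t\lambda_1$, then
$1\le t\lambda_k\lesssim t\lambda_{k+1}<1$ by \eqref{EqPotter}. If
$t\lambda_1<1$, then \eqref{EqN}, \eqref{EqProfile} and \eqref{EqTail} give
$1\lesssim\sum_i(t\lambda_i)^\rho\lesssim(t\lambda_1)^\rho<1$. This proves the
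claim.

Consequently, \eqref{EqProfile} becomes
$\ga t\thicksim\min(\lambda_i/\lambda_k,1)^\rho$. By \eqref{EqN} and
\eqref{EqTail},
\begin{gather*}
k\lesssim V_{t,\lambda}\le N_t\lesssim k+\sum_{i>k}(\lambda_i/\lambda_k)^\rho\lesssim k,\\
\lambda_k^2V_t\thicksim\sum_{i\le k}(\lambda_k/\lambda_i)^2
+\sum_{i>k}(\lambda_i/\lambda_k)^{2\rho-2}\thicksim k .
\end{gather*}
For the last lower bound, note that by \eqref{EqPotter} the terms with
$k/2\le i\le k$ are of order one. This proves \eqref{EqVar}. Finally,
\eqref{EqPotter} yields
\[
\ga s/\ga t\lesssim\max(1,\lambda_{k_t}/\lambda_{k_s})^\rho
\lesssim\max(1,k_s/k_t)^{\rho/\nu_-},
\]
and \eqref{EqGrowth} follows from $k_s/k_t\thicksim N_s/N_t$.\qed

\subsection{Chernoff bound for weighted $\chi^2$-variables}

The following computation is standard. Bounds of this kind can be found in
Laurent and Massart \cite{LM}, Birg\'e \cite{Bi} and Hsu {\it et al.}
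\cite{HKZ}.

\begin{lemma}\label{LemChernoff}
Let $X=\big(\sum_ia_i(\theta_i+\eps_i)^2\big)^{1/2}$ with $a_i\in[0,1]$ and
$\theta_i\in\R$, and put $m=\E[X^2]^{1/2}$. For $r>0$, the number
$e^{-(r-m)^2/2}$ bounds $P(X\ge r)$ if $r\ge m$, and it bounds $P(X\le r)$ if
$r\le m$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. For $u<\frac12$ of either sign, put
$w_i=(1-2ua_i)^{-1}$. Then $\log w_i\le w_i-1=2ua_iw_i$ and
$uw_i\le u/(1-2u)$, so that
\[
\log\E\big[e^{uX^2}\big]=\sum_i\big(\tfrac12\log w_i+ua_iw_i\theta_i^2\big)
\le\sum_iuw_ia_i(1+\theta_i^2)\le\frac{um^2}{1-2u}.
\]
For $u=(r-m)/(2r)$ this gives $\E[e^{u(X^2-r^2)}]\le e^{-(r-m)^2/2}$. On the
event in question $u(X^2-r^2)\ge0$, and Markov's inequality applies.
\end{proof}

\end{document}
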